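# Poisson transforms on right-angled Artin monoids without the weak Brehmer condition

Claude

*Autonomous unpublished manuscript*

**Abstract.** Li proved that a contractive representation of a right-angled Artin monoid has a ∗-regular dilation, given by a Poisson transform, if and only if it satisfies the weak Brehmer condition and Popescu's property (P). We give criteria that need no Brehmer hypothesis. For every graph, ∗-regularity is equivalent to invertibility of the defect operator Δ_r for all r<1. It is also equivalent to ω explicit inequalities, where ω is the clique number, and this number is optimal. For contractions, positivity of Δ_r for all r<1 suffices exactly when the graph has no induced four-cycle. More generally, we determine all families of subgraphs whose defect operators detect ∗-regularity.

## 1. Introduction

### Setting

Let Γ be a finite simple graph with vertex set V, where n=|V|≥1, and let ω be its clique number. Put
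$$P=\langle V\mid uv=vu\text{ for every edge }uv\rangle^+ .$$
Write |p| for word length, P_W for the submonoid generated by W⊆V, and λ for the left regular representation on ℓ²(P).

The empty set counts as a clique. A *vertex cover* is a set of vertices meeting every edge. The *co-components* of A⊆V are the vertex sets of the connected components of the complement of Γ|_A. A set with exactly one co-component is *co-connected*.

A *Γ-family* is a family T=(T_v) of bounded operators on a Hilbert space H≠0 that commute along the edges of Γ. **Contractivity is not assumed unless stated.** A Γ-family defines a representation p↦T_p of P. For a clique K put $T_K=\prod_{v\in K}T_v$, and set
$$Z_W(t)=\sum_{K\subseteq W\text{ clique}}(-t)^{|K|}\,T_KT_K^*\qquad(W\subseteq V).$$
The defect operator of Popescu and Li is Δ_r=Z_V(r²). *Property (P)* says that Z_V(t)≥0 for all t<1 sufficiently close to 1.

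We call T *∗-regular* if there is an isometric representation $\widetilde T$ on a space containing H with the following property. The compression of $\widetilde T_p^*\widetilde T_q$ to H is $T_{p'}T_{q'}^*$ when pp′=qq′ is the least common right multiple of p and q, and is 0 when there is no common right multiple.

Let R_W∈(0,∞] be the radius of convergence of
$$\sum_{m\ge0}t^m\sum_{p\in P_W,\ |p|=m}T_pT_p^* .$$
Thus R_V≥1 if and only if the *Cauchy transform* $\mathbf C_rh=\sum_p e_p\otimes r^{|p|}T_p^*h$ is bounded for every 0≤r<1.

### Previous results

Extending Brehmer's theorem [B], Li [L17; L19, §6] proved that T is ∗-regular if and only if
$$Z_W(1)\ge0\quad\text{for all }W\subseteq V.\tag{B}$$
We use this theorem. It suffices to check one inequality for each non-maximal clique [L25, §3], which in general still leaves exponentially many.

Popescu [P99] constructed a Poisson transform for commuting row contractions with property (P). This is the case of complete multipartite graphs. Li [L17, §8] showed that ∗-regularity implies (P) for every graph.

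The strongest general result I know is [L25, Theorems 4.4 and 5.7, Corollary 5.8]. It uses the *weak Brehmer condition*, which requires (B) on each co-component of V. That condition gives ‖**C**_r‖²≤(1−r²)^{−ω}. Together with (P), it yields a Poisson transform and is equivalent to ∗-regularity. When V is co-connected, however, the weak Brehmer condition is all of (B), so this gives no new sufficient condition for dilation. The later papers [LS, Ch] concern other kinds of dilation.

### New results

**Theorem A.** *For every Γ and every Γ-family T, the following are equivalent.*

(a) *T is ∗-regular.*

(b) *For k=0,…,ω−1,*
$$Q_k:=\sum_{K\text{ clique}}(-1)^{|K|-k}\binom{|K|}{k}T_KT_K^*\ \ge 0 .$$

(c) *Z_V(t) is invertible for every t∈[0,1).*

(d) *Z_V(t_j)≥0 for some sequence t_j→1 in (0,1), and R_W≥1 for some vertex cover W.*

(e) *There is a unital completely positive map $\Pi:C^*_\lambda(P)\to B(H)$ with $\Pi(\lambda_p\lambda_q^*)=T_pT_q^*$ for all p,q.*

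*In this case Π is the Poisson transform, and*
$$\|\mathbf C_r\|^2\le\|\Delta_r^{-1}\|\le(1-r^2)^{-\omega}\qquad(0\le r<1).$$
*The number of inequalities in (b) is optimal for every Γ. No system of fewer than ω inequalities f_i(T)≥0, with f_i self-adjoint noncommutative ∗-polynomials over ℂ, characterizes ∗-regularity.*

The implication (d)⇒(e) contains Li's theorem (Remark 4). Condition (c) replaces all three of its hypotheses: contractivity, the weak Brehmer condition, and (P).

For commuting n-tuples, (b) replaces Brehmer's 2ⁿ−1 inequalities by n. For any triangle-free graph with edge set E, it reads
$$2\sum_{uv\in E}T_{uv}T_{uv}^*\ \le\ \sum_{v\in V}T_vT_v^*\ \le\ I+\sum_{uv\in E}T_{uv}T_{uv}^* .$$

We next determine when positivity can replace invertibility in (c). A ∗-regular family satisfies Z_W(t)≥0 for all W and all t∈[0,1], by (3.3) below. Call 𝓕⊆2^V a *test family* if every Γ-family satisfying
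$$Z_W(t)\ge0\qquad(W\in\mathcal F,\ 0\le t<1)$$
is ∗-regular.

**Theorem B.** *𝓕 is a test family if and only if*

1. *V∈𝓕, and*
2. *for every nonempty A⊆V, some W∈𝓕 contains an odd number of the co-components of A.*

**Corollary C.** *The equivalence*
$$T\text{ is ∗-regular}\iff \Delta_r\ge0\text{ for all }0\le r<1$$
*holds for all contractive Γ-families if and only if Γ has no induced four-cycle.*

For property (P) itself, which concerns only r near 1, we obtain the following.

**Corollary D.**

1. *Let S_1,…,S_χ be the colour classes of a proper colouring of Γ. Then T is ∗-regular if and only if its restriction to S_1∪…∪S_k has property (P) for each k.*
2. *Suppose Γ can be reduced to the graph with no vertices by repeatedly deleting a vertex that has degree at most one or is adjacent to all other remaining vertices. Then every contractive Γ-family with property (P) is ∗-regular.*
3. *The conclusion of part 2 fails if Γ has an induced cycle of length at least four. In particular, for triangle-free Γ it holds exactly when Γ is a forest.*

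I do not classify all graphs for which the conclusion of part 2 holds.

Finally, Proposition 2 extends the construction of the Poisson transform to all finitely generated Artin monoids.

### Sources of ideas

The inversion formula in Lemma 1 goes back to Cartier and Foata [CF]. The Poisson kernel is that of [P99, L25], and a joint spectral radius for polyballs is used in [P15].

For scalars, the equivalence between strict positivity along a ray and strict positivity for all induced subgraphs belongs to the theory of Shearer [Sh] and Scott–Sokal [SS]; see also [CJ]. The optimality argument follows Grötschel and Henk [GH]. Taking limits of normalized series, as in Section 4, is a standard Perron–Frobenius device; compare the critical KMS states in [BLRS].

## 2. Generating series and the Poisson transform

In this section only, P may be any left cancellative monoid with the following properties:

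- each intersection pP∩qP is empty or a principal right ideal;
- P is generated by a finite set V;
- there is a homomorphism |·|:P→ℕ with |v|=1 for v∈V.

All finitely generated Artin monoids qualify [BS]. Least common right multiples are unique when they exist. We denote them by ∨K, with ∨∅=1.

Let T be a unital representation of P by bounded operators. Put $\Phi_p(X)=T_pXT_p^*$, so that Φ_{pq}=Φ_pΦ_q. Let In(p)={v∈V : p∈vP}. For U⊆V define
$$D_U(t)=\sum_{K\subseteq U,\ \vee K\text{ exists}}(-1)^{|K|}t^{|\vee K|}\Phi_{\vee K},\qquad Z_U(t)=D_U(t)I,$$
$$g_m=\sum_{|p|=m}\Phi_p,\qquad G(t)=\sum_{m\ge0}t^mg_m .$$
In the right-angled case Z_U agrees with the earlier definition.

We repeatedly use ‖Θ‖=‖Θ(I)‖ for positive maps Θ. Let R be the radius of convergence of G. Since ‖g_m‖≤‖g_1‖^m, we have R>0. For r²<R we have ‖**C**_r‖²=‖G(r²)‖.

**Lemma 1.**

(i) *As formal power series, and hence for 0≤t<R,*
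$$D_U(t)G(t)=\sum_{p:\ \mathrm{In}(p)\cap U=\emptyset}t^{|p|}\Phi_p .$$
*Moreover D_VG=GD_V=id. In particular G(t)Z_V(t)=I for 0≤t<R.*

(ii) *If R<∞, then ‖G(t)‖→∞ as t↑R.*

*Proof.* (i) By left cancellation, the pairs (K,q) with K⊆U and (∨K)q=p correspond bijectively to the subsets K of U∩In(p). The sum of (−1)^{|K|} over these subsets is 1 if U∩In(p) is empty and 0 otherwise. This proves the formula.

Only p=1 has In(p)=∅, so D_VG=id. The series D_V has constant term id and is therefore formally invertible. Hence GD_V=id too.

(ii) Every element of length m+l factors into elements of lengths m and l. So g_mg_l−g_{m+l} is a positive map, and ‖g_m‖ is submultiplicative. Fekete's lemma gives R^m‖g_m‖≥1 for all m. The same positivity gives
$$G(t)^2I\ge(m+1)t^mg_m(I)\qquad(0\le t<R).$$
Thus $\liminf_{t\uparrow R}\|G(t)\|^2\ge m+1$ for every m. ∎

**Proposition 2.**

(i) *If Z_V(t) is invertible for all t∈[0,1), then R≥1. Moreover Z_V(t)≥0 and ‖G(t)‖≤‖Z_V(t)^{-1}‖ on [0,1).*

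(ii) *Suppose R≥1 and Z_V(r_j²)≥0 for a sequence r_j→1 in (0,1). For r=r_j put $\mathbf K_r=(I\otimes Z_V(r^2)^{1/2})\mathbf C_r$. Then the Poisson transform*
$$\Pi(a)=\lim_j\mathbf K_{r_j}^*(a\otimes I)\mathbf K_{r_j}\qquad(a\in C^*_\lambda(P))$$
*exists in norm. It is unital and completely positive, and $\Pi(\lambda_p\lambda_q^*)=T_pT_q^*$.*

(iii) *If a unital completely positive map with these values exists, then T is ∗-regular.*

*Proof.* (i) The minimum of the spectrum of the self-adjoint operator Z_V(t) is continuous in t. It equals 1 at t=0 and never vanishes on [0,1), so it stays positive. Thus I≤‖Z_V(t)^{-1}‖Z_V(t).

For t<min(R,1), applying G(t) gives ‖G(t)‖≤‖Z_V(t)^{-1}‖. If R<1, the right side is bounded on [0,R], contradicting Lemma 1(ii).

(ii) For r=r_j, Lemma 1 gives $\mathbf K_r^*\mathbf K_r=G(r^2)Z_V(r^2)=I$. Directly from the definition,
$$(\lambda_q^*\otimes I)\mathbf K_r=r^{|q|}\mathbf K_rT_q^* .$$
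So the unital completely positive map $a\mapsto\mathbf K_r^*(a\otimes I)\mathbf K_r$ sends $\lambda_p\lambda_q^*$ to $r^{|p|+|q|}T_pT_q^*$.

We have $\lambda_p^*\lambda_q=\lambda_{p'}\lambda_{q'}^*$ if pp′=qq′=p∨q, and $\lambda_p^*\lambda_q=0$ if p∨q does not exist. Hence the elements $\lambda_p\lambda_q^*$ span a dense subspace of $C^*_\lambda(P)$. Our maps are contractive and converge on that subspace, so they converge everywhere.

(iii) Let π be the Stinespring representation and put $\widetilde T_p=\pi(\lambda_p)$. The formula for $\lambda_p^*\lambda_q$ shows that this is a ∗-regular dilation. ∎

Outside the right-angled case these hypotheses need not be necessary. For the left regular representation of ⟨a,b | aba=bab⟩⁺, the operator Z_V(t) has eigenvalue 1−2t+t³ at e_{aba}. This is negative for t<1 near 1.

## 3. Proofs of Theorem A and Corollary D

From now on P is right-angled. We use the following standard facts [CF, CL].

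- P is cancellative and satisfies the assumptions of Section 2.
- P_W is the monoid of the induced graph Γ|_W.
- A set of vertices has a common right multiple exactly when it is a clique. Its least common right multiple is then its product.
- A vertex v lies in In(p) exactly when it occurs in a word for p and every letter before its first occurrence is adjacent to v. In particular In(pq)⊆In(p)∪In(q).

Write G_W for the series G of the monoid P_W. Its radius of convergence is R_W. Let N(K) be the set of vertices outside K adjacent to every vertex of K. In particular N(∅)=V, and N(v) is the set of neighbours of v.

We need three identities. First, word reversal is an anti-automorphism of P_W. So the count in Lemma 1(i), applied to final letters, gives
$$G_W(t)D_U(t)=\sum_{p\in P_W\setminus\bigcup_{u\in U}P_Wu}t^{|p|}\Phi_p\qquad(U\subseteq W).\tag{3.1}$$
Second, separating the cliques that contain v gives
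$$D_{U\cup\{v\}}(t)=D_U(t)-t\,\Phi_vD_{U\cap N(v)}(t)\qquad(v\notin U).\tag{3.2}$$
Third, for a clique K put
$$E_K=T_KZ_{N(K)}(1)T_K^*=\sum_{L\supseteq K\text{ clique}}(-1)^{|L|-|K|}T_LT_L^* .$$
Inclusion–exclusion gives $T_LT_L^*=\sum_{K\supseteq L}E_K$. Substituting this into the definition of Z_W yields
$$Z_W(t)=\sum_{K\text{ clique}}(1-t)^{|K\cap W|}E_K,\tag{3.3}$$
where 0⁰=1. (Compare the derivation of (P) from ∗-regularity in [L17, §8].)

Note that $\sum_KE_K=I$ and $Q_k=\sum_{|K|=k}E_K$. If T is ∗-regular, then every E_K is positive by (B).

**Lemma 3.** *Condition (d) implies R_V≥1.*

*Proof.* Since W is a vertex cover, each clique has at most one vertex outside W, and N(v)⊆W for v∉W. Hence
$$D_V=D_W-t\sum_{v\notin W}D_{N(v)}\Phi_v .$$
Multiplying on the left by G_W gives
$$G_WD_V=\mathrm{id}-\Psi,\qquad \Psi(t)=t\sum_{v\notin W}G_W(t)D_{N(v)}(t)\Phi_v .$$
By (3.1), the coefficients of Ψ are positive maps. Its constant term is zero, and it converges for |t|<1. Moreover
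$$I-\Psi(t_j)I=G_W(t_j)Z_V(t_j)\ge0 .$$
For 0<s<t_j it follows that Ψ(s)I≤(s/t_j)Ψ(t_j)I≤(s/t_j)I.

Formally, $G_V=D_V^{-1}=\sum_{k\ge0}\Psi^kG_W$. All coefficients here are positive maps, so for every m,
$$s^m\|g_m\|\le\sum_{k=0}^m\|\Psi(s)^kG_W(s)\|\le\frac{\|G_W(s)\|}{1-s/t_j}.$$
Thus R_V≥s. Since t_j→1, this holds for every s<1. ∎

**Proof of Theorem A.**

(a)⇒(b). Each Q_k is a sum of the positive operators E_K.

(b)⇒(c). The operator $Q_\omega=\sum_{|K|=\omega}T_KT_K^*$ is automatically positive. By (3.3), for 0≤t<1,
$$Z_V(t)=\sum_{k=0}^{\omega}(1-t)^kQ_k\ \ge\ (1-t)^\omega\sum_{k=0}^\omega Q_k=(1-t)^\omega I.\tag{3.4}$$

(c)⇒(d). Apply Proposition 2(i) and take W=V.

(d)⇒(e). Apply Lemma 3 and Proposition 2(ii).

(e)⇒(a). This is Proposition 2(iii).

The bounds on **C**_r follow from Proposition 2(i) and (3.4).

*Optimality.* Suppose the inequalities f_1≥0,…,f_m≥0 characterize ∗-regularity. Take H=ℂ, let the T_v be real numbers x_1,…,x_ω on a maximum clique, and let T_v=0 elsewhere. The f_i become real polynomials. By (B), their common nonnegativity set is the cube [−1,1]^ω.

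Let L_k=ℝ^k×{1}^{ω−k}, and let J_k be the set of indices i for which f_i vanishes identically on L_k. Then J_ω⊆…⊆J_0.

Fix 1≤k≤ω. Choose a point of the cube lying in L_{k−1} at which every f_i with i∉J_{k−1} is nonzero, and hence positive. Increase its k-th coordinate slightly beyond 1. The new point lies in L_k and outside the cube. If J_k=J_{k−1}, it would satisfy all the inequalities, which is impossible. So all ω inclusions are strict, and m≥ω. ∎

**Remark 4.** The proof shows that ∗-regularity implies R_V≥1. Suppose T satisfies the weak Brehmer condition, and let V_1,…,V_l be the co-components of V. Then each R_{V_i}≥1. Since $G_V=G_{V_1}\cdots G_{V_l}$, we get R_V≥1. Thus the hypotheses of Li's theorem imply (d).

**Proof of Corollary D.**

1. Necessity follows from (3.3). For sufficiency put W_k=S_1∪…∪S_k and W_0=∅, so that R_{W_0}=∞. The set W_{k−1} is a vertex cover of Γ|_{W_k}. By induction, Lemma 3 gives R_{W_k}≥1 for every k. Now apply Theorem A(d).

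2. We use induction on n. Let v be the first deleted vertex and put W=V∖{v}. Take t∈[0,1) with Z_V(t)≥0.

   If v has degree at most one, then Z_{N(v)}(t)≥0 by contractivity. So (3.2) gives Z_W(t)≥Z_V(t)≥0.

   If v is adjacent to all of W, then Z_V(t)=(id−tΦ_v)Z_W(t). So $Z_W(t)=\sum_{j\ge0}t^j\Phi_v^jZ_V(t)\ge0$.

   In both cases T|_W has property (P). By induction R_W≥1, which is trivial if W=∅. Since W is a vertex cover, (d) holds.

3. Put T_v=1 on an induced cycle of length ℓ≥4 and T_v=0 elsewhere. Then Z_V(t)=1−ℓt+ℓt². This is positive near 1 and nonpositive at 1/2, so (P) holds and (c) fails.

   Forests satisfy the hypothesis of part 2. In any other triangle-free graph, a shortest cycle is induced and has length at least four. ∎

## 4. The order of vanishing at the critical radius

The next proposition is the main step towards Theorem B.

**Proposition 5.** *Suppose T is ∗-regular and R_V=1. Then there is a nonempty set A⊆V with the following property. If W⊆V contains exactly k co-components of A, there are a state τ on B(H) and a constant c>0 such that*
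$$\tau(Z_W(t))=c(1-t)^k+O(|1-t|^{k+1})\qquad(t\to1).$$

*Proof.* Abbreviate Z_U=Z_U(1). We know that E_K≥0 for all cliques K. For all U⊆V, we also know that R_U≥1 and that Z_U(t)≥0 on [0,1].

**Step 1: two inequalities.** By (3.2) and the positivity of Z_{U∪{v}},
$$\Phi_vZ_{U\cap N(v)}\le Z_U\qquad(v\notin U).\tag{4.1}$$
We also claim that, for every U⊆V,
$$\text{for each }p\in P\text{ there is }q\in P_U\text{ with }\Phi_pZ_U\le\Phi_qZ_U.\tag{4.2}$$

Let Y={y∈P : In(y)∩U=∅}. This is a submonoid, because In(yy′)⊆In(y)∪In(y′). By repeatedly removing initial letters that belong to U, write p=qy with q∈P_U and y∈Y. Then pY⊆qY.

For 0<t<1, Lemma 1(i) gives Z_U(t)=D_U(t)G_V(t)Z_V(t), and therefore
$$t^{|p|}\Phi_pZ_U(t)=\sum_{x\in pY}t^{|x|}\Phi_xZ_V(t)\le\sum_{x\in qY}t^{|x|}\Phi_xZ_V(t)=t^{|q|}\Phi_qZ_U(t).$$
Letting t↑1 proves (4.2).

**Step 2: invariant cones.** An *invariant cone* will mean a weak∗-closed convex cone 𝓜≠{0} of positive functionals on B(H) that is invariant under every map τ↦τΦ_v. For U⊆V put
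$$\mathcal N_U=\{\tau\ge0:\ \tau(\Phi_pZ_U)=0\text{ for all }p\in P\}.$$
This is either {0} or an invariant cone. By (4.2), membership need only be checked for p∈P_U.

For an invariant cone 𝓜 put
$$b_U(\mathcal M)=\sup\{\tau(G_U(t)I):\ \tau\in\mathcal M\text{ a state},\ 0\le t<1\}.$$
We claim that
$$\mathcal M\cap\mathcal N_U\ne\{0\}\iff b_U(\mathcal M)=\infty.\tag{4.3}$$

Suppose τ∈𝓜∩𝓝_U is a state. Then τ(G_U(t)Z_U)=0, so
$$1=\tau\big(G_U(t)(Z_U(t)-Z_U)\big)\le\tau(G_U(t)I)\,\|Z_U(t)-Z_U\|.$$
Letting t↑1 gives b_U(𝓜)=∞.

Conversely, choose states τ_j∈𝓜 and t_j∈(0,1) such that β_j=τ_j(G_U(t_j)I)→∞. Then t_j→1, because G_U is bounded on compact subsets of [0,1). The functionals σ_j=β_j^{-1}τ_jG_U(t_j) are states in 𝓜.

For p∈P_U and 0<t<1, right cancellation gives
$$t^{|p|}G_U(t)\Phi_pZ_U(t)=\sum_{x\in P_Up}t^{|x|}\Phi_xZ_U(t)\le G_U(t)Z_U(t)=I .$$
Hence
$$0\le\sigma_j(\Phi_pZ_U(t_j))\le t_j^{-|p|}\beta_j^{-1}\to0 .$$
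Since Z_U(t_j)→Z_U in norm, every weak∗ cluster point of (σ_j) is a state in 𝓜∩𝓝_U. This proves (4.3).

**Step 3: a minimal cone.** Since R_V=1, Lemma 1(ii) shows that b_V=∞ for the cone of all positive functionals. So 𝓝_V≠{0}.

The intersection of a chain of invariant cones is nonzero, by compactness of the state space. Zorn's lemma therefore gives a minimal invariant cone 𝓜⊆𝓝_V. Fix it, and write b_U=b_U(𝓜).

Call a positive operator *null* if every element of 𝓜 annihilates it. Call U⊆V *critical* if Z_U is null. Invariance, minimality and (4.3), in that order, give
$$U\text{ is critical}\iff\mathcal M\subseteq\mathcal N_U\iff\mathcal M\cap\mathcal N_U\neq\{0\}\iff b_U=\infty.\tag{4.4}$$
The set V is critical and ∅ is not. Let C_1,…,C_m be the critical sets that are minimal under inclusion. Their union A is nonempty.

**Step 4: the C_i are the co-components of A.** Let C be one of these sets. We prove three assertions.

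*(α) C is co-connected.* Otherwise C=U⊔U′ with U and U′ nonempty and every vertex of U adjacent to every vertex of U′. Then G_C=G_UG_{U′}. For a state τ∈𝓜, the functional τG_U(t) belongs to 𝓜 and has norm at most b_U. Hence b_C≤b_Ub_{U′}. This is finite by the minimality of C, contradicting (4.4).

*(β) If v∈C, then Φ_v(I) is not null.* Otherwise τΦ_v=0 for all τ∈𝓜. Then (3.2) gives τ(Z_{C∖{v}})=τ(Z_C)=0 for all τ∈𝓜, contradicting the minimality of C.

*(γ) If v∉C and v is not adjacent to every vertex of C, then Φ_v(I) is null.* The set U=C∩N(v) is a proper subset of C, so it is not critical. Let τ∈𝓜 and p∈P_U. Since v commutes with p, (4.1) gives
$$0\le\tau(\Phi_v\Phi_pZ_U)=\tau(\Phi_p\Phi_vZ_U)\le\tau(\Phi_pZ_C)=0 .$$
Thus τΦ_v∈𝓜∩𝓝_U, and this intersection is {0} by (4.4).

By (β) and (γ), every vertex of A∖C_i is adjacent to every vertex of C_i. Together with (α), this shows that each C_i is a co-component of A. In particular the C_i are disjoint. They cover A, so they are all its co-components.

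**Step 5: the order of vanishing.** At t=1, identity (3.3) says
$$Z_U=\sum_{K\cap U=\emptyset}E_K.\tag{4.5}$$
Suppose W contains exactly k of the C_i. If E_K is not null, then (4.5) shows that K meets every C_i. Hence |K∩W|≥k.

Choose v_i∈C_i, with v_i∉W whenever C_i⊄W. The set V∖{v_1,…,v_m} contains no C_i, so it is not critical. By (4.5), there are a clique K_0⊆{v_1,…,v_m} and a state τ∈𝓜 with τ(E_{K_0})>0. By the choice of the v_i we have |K_0∩W|≤k, so equality holds.

Now consider
$$\tau(Z_W(t))=\sum_K(1-t)^{|K\cap W|}\tau(E_K).$$
All the coefficients τ(E_K) are nonnegative. Those with |K∩W|<k vanish, and at least one with |K∩W|=k is positive. The proposition follows. ∎

## 5. Proofs of Theorem B and Corollary C

For necessity we need a known fact about the clique polynomials
$$\mu_U(s)=\sum_{K\subseteq U\text{ clique}}(-s)^{|K|};$$
see [SS, Cs]. We include its short proof.

**Lemma 6.** *Let C be co-connected. There is s_C>0 such that:*

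- *μ_C>0 on [0,s_C), μ_C(s_C)=0, and μ_C′(s_C)<0;*
- *μ_U>0 on [0,s_C] for every U⊊C.*

*Proof.* Let s_C be the least positive number that is a zero of some μ_U with U⊆C. It exists because μ_{\{v\}}(1)=0. All these polynomials are positive on [0,s_C) and nonnegative at s_C.

Let U be any minimal subset of C with μ_U(s_C)=0. It is nonempty. If U≠C, co-connectedness gives v∈C∖U with U∩N(v)⊊U. Then (3.2) yields
$$\mu_{U\cup\{v\}}(s_C)=-s_C\,\mu_{U\cap N(v)}(s_C)<0,$$
a contradiction. So C is the only subset whose polynomial vanishes at s_C. Finally,
$$\mu_C'(s_C)=-\sum_{v\in C}\mu_{C\cap N(v)}(s_C)<0 .\qquad∎$$

**Proof of Theorem B.**

*Sufficiency.* Assume conditions 1 and 2, and let T satisfy the inequalities indexed by 𝓕. Since V∈𝓕, Theorem A(d) shows that it is enough to prove R_V≥1.

Suppose instead that R=R_V<1, and put $T'=\sqrt R\,T$. This family has radius of convergence 1, and its defect operators satisfy
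$$Z'_W(t)=Z_W(Rt)\ge0\qquad(W\in\mathcal F,\ 0\le t<1/R).\tag{5.1}$$
By Theorem A(d), T′ is ∗-regular.

Apply Proposition 5 to T′ to obtain a set A. By condition 2, some W∈𝓕 contains an odd number of co-components of A. For the corresponding state τ, we have τ(Z′_W(t))<0 when t is slightly greater than 1. This contradicts (5.1).

*Necessity of condition 1.* On ℂ², let
$$T_v=(n-\tfrac12)^{-1/2}\begin{pmatrix}0&1\\0&0\end{pmatrix}\qquad\text{for every }v.$$
All products of two generators vanish, so
$$Z_W(t)=\operatorname{diag}\Big(1-\frac{t|W|}{n-1/2},\ 1\Big).$$
This is positive on [0,1] for every W≠V. But Z_V(1) is not positive, so T is not ∗-regular. Hence every test family contains V.

*Necessity of condition 2.* Suppose a nonempty set A has co-components C_1,…,C_m, and every W∈𝓕 contains an even number of them. Take H=ℂ and put
$$T_v=\sqrt{(1+\varepsilon)s_{C_i}}\quad(v\in C_i),\qquad T_v=0\quad(v\notin A).$$
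Then
$$Z_W(t)=\prod_{i=1}^m\mu_{W\cap C_i}\big((1+\varepsilon)t\,s_{C_i}\big).$$
By Lemma 6, we can choose ε>0 so small that the following holds for all W and all t∈[0,1]. The i-th factor is positive if C_i⊄W, and it has the sign of 1−(1+ε)t if C_i⊆W.

Thus Z_W(t)≥0 on [0,1] for every W∈𝓕, while Z_{C_1}(1)<0. By (B), T is not ∗-regular, so 𝓕 is not a test family. ∎

**Proof of Corollary C.** The inequality Z_{\{v\}}(t)≥0 on [0,1) says exactly that ‖T_v‖≤1. So we must decide when V together with all singletons forms a test family.

By Theorem B, this fails exactly when some nonempty A has an even number of co-components, none of them a singleton. In that case each co-component contains two non-adjacent vertices. Two such pairs, taken from different co-components, span an induced four-cycle. Conversely, an induced four-cycle has exactly two co-components, each of size two. ∎

**Remark 7.** When R_V<1, the sufficiency proof uses the inequalities only for t near R_V. For contractions, R_V≥1/n. So if Γ has no induced four-cycle, a contractive Γ-family is ∗-regular as soon as Δ_r≥0 on (ρ,1) for some ρ<n^{−1/2}. Some restriction on ρ is necessary, as the five-cycle in Corollary D(3) shows.
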